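\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}

\newcommand{\Id}{\operatorname{Id}}
\newcommand{\rnk}{\operatorname{rank}}
\newcommand{\tr}{\operatorname{trace}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Scal}{\operatorname{Scal}}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\g}{\mathrm g}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{\sc Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{Complete almost isotropic manifolds.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Riemannian manifold is \textit{almost isotropic} if there is a function $\kappa$ such that each Jacobi operator differs from $\kappa\Id$ by an operator of rank at most one. We classify the complete, simply connected, almost isotropic K\"ahler manifolds. In real dimension $2n\geq6$ they are $\C\mathbf P^n$, $\C\mathbf H^n$, and the products of a surface with $\C^{n-1}$. The product structure is global for smooth metrics, which answers a question of Schmidt, Shankar and Spatzier. In real dimension four their classification needs a correction: there are also the Eguchi--Hanson metric, the Taub--NUT metric, and an explicit family defined by quartic polynomials.

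We also remove the K\"ahler hypothesis in dimensions at least five. There $\kappa$ is constant, and the manifold either has conullity at most two or is the orbit space of a Killing field on a Riemannian or Lorentzian space form.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a smooth connected Riemannian manifold of dimension $d\geq4$ with curvature tensor $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. A unit vector $v$ has the \textit{Jacobi operator} $\mathcal J_v=R(\cdot,v)v$, which acts on $v^\perp$. If all Jacobi operators at each point equal one multiple of the identity, then $M$ has constant curvature by Schur's theorem. Schmidt, Shankar and Spatzier \cite{sss} allow one exceptional eigenvalue.
\vskip 3pt
\noindent\textbf{Definition.} $M$ is \textit{almost isotropic} if there is a function $\kappa:M\to\R$ with $\rnk(\mathcal J_v-\kappa(p)\Id_{v^\perp})\leq1$ for all $p\in M$ and all unit vectors $v\in T_pM$.
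\vskip 3pt

The main theorem of \cite{sss} concerns complete, simply connected, almost isotropic K\"ahler manifolds with $d=2n\geq4$. It asserts that $\kappa$ is constant, that $M$ is $\C\mathbf P^n$ or $\C\mathbf H^n$ when $\kappa\neq0$, and that the set of nonflat points has a parallel foliation by copies of $\C^{n-1}$ when $\kappa=0$. In the last case, work of Abe \cite{abe} gives a global splitting for real analytic metrics, and the smooth case is left open in \cite{sss}. An extrinsic relative is the cylinder theorem of Florit and Zheng for real K\"ahler hypersurfaces \cite{fzh}. Our first result is the complete list.

\begin{mainthm}\label{A}
A complete, simply connected K\"ahler manifold of real dimension $2n\geq4$ is almost isotropic if and only if it is isometric to one of the following:
\begin{enumerate}
\item $\C\mathbf P^n$ or $\C\mathbf H^n$, with constant holomorphic sectional curvature;
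\item a product $\Sigma\times\C^{n-1}$, where $\Sigma$ is a complete, simply connected surface;
\item an Eguchi--Hanson or Taub--NUT space, with $n=2$;
\item a quartic surface in the sense of Definition \ref{quartic}, with $n=2$.
\end{enumerate}
\end{mainthm}

Up to scale, the quartic surfaces consist of a two parameter family of metrics on $\R^4$, some degenerate families on $\R^4$, and one metric on the blow-up of $\C^2$ at a point. In cases (3) and (4), $\kappa$ is nowhere zero and is \textit{not} constant. These spaces are therefore counterexamples to the theorem of \cite{sss} when $d=4$. The discrepancy comes from equation (5.3), in the proof of Proposition 5.2 of the arXiv version, where the term $\bar v_1(\kappa)$ of the Bianchi identity is missing. The algebraic results of \cite{sss} are unaffected, and we rely on them. To state them, put
$$R_1(x,y)z=\langle y,z\rangle x-\langle x,z\rangle y,\qquad R_A(x,y)=2\langle x,Ay\rangle A+R_1(Ax,Ay)$$
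for skew symmetric $A$, and let $\pi^W$ be the orthogonal projection onto a subspace $W$.

\begin{theorem}[\cite{sss}]\label{alg}
An algebraic curvature tensor is almost isotropic with constant $\kappa$ if and only if $R=\kappa R_1+\tau R_A$ with $\tau=\pm1$ and $A$ skew symmetric. Suppose that $R$ is also K\"ahler.
\begin{enumerate}
\item If $\kappa=0$, then $A$ is a multiple of $J\pi^W$ for a holomorphic plane $W$.
\item If $\kappa\neq0$ and $d\geq6$, then $R=\kappa(R_1+R_J)$.
\item If $\kappa\neq0$ and $d=4$, then $A=J(\mu_1\pi^{W_1}+\mu_2\pi^{W_2})$ for orthogonal holomorphic planes $W_1,W_2$, and $\tau\mu_1\mu_2=\kappa$.
\end{enumerate}
\end{theorem}

Without the K\"ahler hypothesis there are two natural sources of examples. We say that $M$ has \textit{conullity at most two} if $\kappa$ is constant and $\rnk A\leq2$ everywhere. Equivalently, the nullity space of $R-\kappa R_1$ always has codimension at most two. A \textit{Killing quotient} is the orbit space, with its quotient metric, of
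\begin{itemize}
\item the Hopf field on a round sphere $S^{d+1}$, with $d$ even;
\item a nowhere zero Killing field on $\R^{d+1}$ or on hyperbolic space $\mathbf H^{d+1}$; or
\item an everywhere timelike Killing field on the simply connected anti-de Sitter space of dimension $d+1$.
\end{itemize}
Killing quotients are almost isotropic by O'Neill's formula \cite{on}. We prove a converse.

\begin{mainthm}\label{B}
Let $M$ be a complete, simply connected, almost isotropic manifold. Assume that $d\geq5$, or that $d=4$ and $\kappa$ is constant. Then $\kappa$ is constant, and $M$ has conullity at most two or is a Killing quotient. If $\kappa>0$, then $M$ is a round sphere or a Fubini--Study $\C\mathbf P^{d/2}$.
\end{mainthm}

\begin{mainthm}\label{C}
Let $M$ be a complete almost isotropic manifold of finite volume. Assume that $d\geq5$, or that $d=4$ and $\kappa$ is constant. If $\kappa\neq0$, then $M$ is locally isometric to a real or complex space form. If $\kappa=0$, then $M$ has conullity at most two.
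\end{mainthm}

The case where $A$ is a multiple of an almost complex structure was studied by Tricerri and Vanhecke \cite{tv} and, for $d=4$, by Olszak \cite{ol}. Closest to Theorem \ref{B} is Andreji\'c's work on two-root manifolds \cite{an}. For invertible $A$ and $d>4$ he proves that $\kappa$ is constant and derives equation (\ref{first}) below. Our proofs of these two facts follow his use of the Bianchi identity.

Two classes are not classified here. Manifolds of conullity two with $\kappa\leq0$ occur in infinite dimensional families; see \cite{fz,gg}. Non-K\"ahler four-manifolds with nonconstant $\kappa$ exist even on $\C\mathbf P^2$ (Remark \ref{cp2}), so the extra assumption for $d=4$ cannot be dropped from Theorems \ref{B} and \ref{C}.

Section \ref{local} gives the local Riemannian theory, and Section \ref{global} proves Theorems \ref{B} and \ref{C}. Section \ref{splitting} proves the smooth splitting theorem. Section \ref{surfaces} describes K\"ahler surfaces locally and constructs the examples. Section \ref{end} proves Theorem \ref{A}.

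\section{The differential Bianchi identity.}\label{local}

The local structure near points with $\rnk A\geq4$ is determined in this section. Here $M$ is almost isotropic and need not be complete. Write $\omega(x,y)=\langle Ax,y\rangle$ and $\alpha_x=\omega(x,\cdot)$, and identify vectors with one-forms. Then
\begin{equation}\label{jac}
\langle(R-\kappa R_1)(x,y)y,z\rangle=3\tau\,\omega(x,y)\,\omega(z,y).
\end{equation}

\begin{lemma}\label{smooth}
The function $\kappa$ is locally Lipschitz, and $\omega$ is well defined and continuous up to sign. Near a point with $A\neq0$, the sign $\tau$ is constant, $\kappa$ is smooth, and $\omega$ can be chosen smooth.
\end{lemma}

\begin{proof}
The second smallest eigenvalue of $\mathcal J_v$, counted with multiplicity, is $\kappa$. This and (\ref{jac}) give the first assertion. If $Av\neq0$, the exceptional eigenvalue of $\mathcal J_v$ is simple, hence smooth, and taking traces shows that $\kappa$ is smooth. Normalize the sign by $\omega(x,y)>0$ for suitable local fields $x,y$. On nearby pairs, (\ref{jac}) expresses $\omega$ as the square root of a positive smooth function, and these pairs span $\Lambda^2TM$.
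\end{proof}

Where $A\neq0$, put $T_x=\nabla_x\omega$. Apply the differential Bianchi identity in the variables $x,y,z$ to $y$, and take the inner product with $x$. By (\ref{jac}),
\begin{equation}\label{bianchi}
\begin{split}
0={}&\tfrac{\tau}{3}(d\kappa\wedge x\wedge y)(z,x,y)+\omega(x,y)\bigl(2T_z(x,y)+T_x(y,z)+T_y(z,x)\bigr)\\
&+T_x(x,y)\,\omega(y,z)+T_y(y,x)\,\omega(x,z).
\end{split}
\end{equation}

\begin{proposition}\label{schur}
If $d\geq5$, then $\kappa$ is constant.
\end{proposition}

\begin{proof}
Let $z$ be a vector at a point with $A\neq0$. The space $\{z,Az\}^\perp$ has dimension at least three, so it contains an orthonormal pair $x,y$ with $\omega(x,y)=0$. Then (\ref{bianchi}) gives $d\kappa(z)=0$.

On the set $A=0$ we have $R=sR_1$ and $\kappa=s$, where $s=\Scal/(d(d-1))$. The derivative of a Lipschitz function vanishes almost everywhere on its zero set. Hence $\nabla R=ds\otimes R_1$ and $d\kappa=ds$ at almost every point with $A=0$, and there the Bianchi identity gives $ds=0$. Thus the locally Lipschitz function $\kappa$ has derivative zero almost everywhere.
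\end{proof}

For the rest of this section, $\kappa$ is constant.

\begin{lemma}\label{system}
On the set where $\rnk A\geq4$ there is a unique one-form $b$ with
\begin{equation}\label{first}
\nabla_x\omega=b(x)\,\omega+b\wedge\alpha_x.
\end{equation}
It is smooth and closed, and
\begin{equation}\label{second}
\nabla_xb=b(x)\,b+\kappa x+\tau A^2x.
\end{equation}
\end{lemma}

\begin{proof}
Suppose $\alpha_x\neq0$. For a dense set of $y\in\ker\alpha_x$, the forms $\alpha_x,\alpha_y$ are independent, and (\ref{bianchi}) gives $T_x(x,y)=0$. Hence $T_x(x,\cdot)\wedge\alpha_x=0$ identically. Two components of $\alpha_x$ are coprime linear polynomials in $x$. Therefore $T_x(x,\cdot)=2b(x)\alpha_x$ for a linear form $b$, which is unique and depends smoothly on the point.

The right side of (\ref{first}) solves the linear equation (\ref{bianchi}) and has the same values on $(x,\cdot)$ as $T_x$. The difference $T'$ of the two sides is therefore a three-form solving (\ref{bianchi}). This says that $4\omega(x,y)T'_z(x,y)=0$, so $T'=0$.

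Since $A$ annihilates $\omega$ as a derivation, the formula for $R$ gives
$$R(x,y)\cdot\omega=(\kappa x+\tau A^2x)\wedge\alpha_y-(\kappa y+\tau A^2y)\wedge\alpha_x.$$
Let $E_x$ be the left side of (\ref{second}) minus the right side. Differentiating (\ref{first}) and using the Ricci identity yields
$$db(x,y)\,\omega+E_x\wedge\alpha_y-E_y\wedge\alpha_x=0.$$
Wedging with $\alpha_x\wedge\alpha_y$ gives $db=0$, because $\omega\wedge\alpha_x\wedge\alpha_y\neq0$ when $\omega(x,y)\neq0$. Wedging with $\alpha_x$ and varying $y$ gives $E_x\wedge\alpha_x=0$. So $E_x=\mu(x)\alpha_x$ when $\alpha_x\neq0$, and $\mu(x)+\mu(y)=0$ when $\alpha_x,\alpha_y$ are independent. Applying this to three independent forms gives $\mu=0$.
\end{proof}

Locally write $b=-du/u$ with $u>0$. Then (\ref{second}) becomes
\begin{equation}\label{hess}
\Hess u=-u(\kappa\Id+\tau A^2).
\end{equation}
By (\ref{first}), $d\omega=-b\wedge\omega$. Thus $2\omega/u$ is closed, and locally equals $d\theta$.

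\begin{proposition}\label{lift}
The metric $\hat\g=\g+\tau u^2(dt+\theta)^2$ has constant curvature $\kappa$. Hence, near a point with $\rnk A\geq4$, $M$ is a local quotient of a space form by a Killing field $Z$ with $\langle Z,Z\rangle=\tau u^2$. In particular, $\g$ and $u$ are real analytic there.
\end{proposition}

\begin{proof}
Let $e=\partial_t/u$, and identify fields on $M$ with their horizontal lifts. The Koszul formula gives
$$\hat\nabla_XY=\nabla_XY-\omega(X,Y)e,\quad\hat\nabla_Xe=\tau AX,\quad\hat\nabla_eX=\tau AX-b(X)e,\quad\hat\nabla_ee=\tau b.$$
Consequently,
\begin{align*}
\hat R(x,y)z&=(R-\tau R_A)(x,y)z-\bigl(T_x(y,z)-T_y(x,z)+2\omega(x,y)b(z)\bigr)e,\\
\hat R(x,e)e&=\tau\bigl(\nabla_xb-b(x)b-\tau A^2x\bigr).
\end{align*}
By Lemma \ref{system}, these equal $\kappa R_1(x,y)z$ and $\kappa\tau x$. Take $Z=\partial_t$.
\end{proof}

\begin{lemma}\label{rank}
If $\rnk A\geq4$ at one point, then $\rnk A\geq4$ everywhere.
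\end{lemma}

\begin{proof}
Otherwise there is a geodesic $\gamma:[0,1]\to M$ along which $\omega\wedge\omega$ vanishes only at time $1$. Choose $\omega$ and $u$ along $\gamma|_{[0,1)}$, and put $x=\dot\gamma$ and $\nu=u\omega$. By (\ref{first}), $\nabla_x\nu=-du\wedge\alpha_x$. With (\ref{hess}), and writing powers for wedge powers, this gives
\begin{align*}
\nabla_x(u\nu^2)&=\iota_x(du\wedge\nu^2),\\
\nabla_x(du\wedge\nu^2)&=-\kappa\,x\wedge u\nu^2-\tfrac\tau3\,\iota_{Ax}\nu^3,\\
\nabla_x(\nu^3)&=3\alpha_x\wedge du\wedge\nu^2.
\end{align*}
So $(u\nu^2,du\wedge\nu^2,\nu^3)$ is a nonzero solution of a homogeneous linear system with bounded coefficients, and cannot tend to zero at time $1$. But $u$ and $du$ are bounded by (\ref{hess}), and $\omega^2\to0$. This is a contradiction.
\end{proof}

\section{Complete manifolds with constant $\kappa$.}\label{global}

Theorems \ref{B} and \ref{C} are proved at the end of this section. We first check that the models are complete manifolds.

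\begin{lemma}
Every Killing quotient is a complete, simply connected, almost isotropic manifold.
\end{lemma}

\begin{proof}
The Hopf case is classical. In the other cases the flow $\phi_t$ is proper, and therefore free. In Euclidean or hyperbolic space, a nonproper flow would have compact closure and hence a fixed point. In anti-de Sitter space we follow Harris \cite{ha}. Let $\ll$ be the chronological order, and suppose $x_k\to x$, $\phi_{t_k}x_k\to y$ and $t_k\to\infty$. Then $\phi_{t_k-2}x\ll y\ll\phi_{t_k+2}x$ for all large $k$. Taking $t_l>t_k+4$ gives $y\ll y$, which is impossible.

The quotient is thus a simply connected manifold. It is complete because its geodesics are the projections of geodesics orthogonal to the flow. It is almost isotropic by O'Neill's formula.
\end{proof}

\begin{proposition}\label{quot}
Let $M$ be complete, simply connected and almost isotropic with constant $\kappa$. If $\rnk A\geq4$ somewhere, then $M$ is a Killing quotient.
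\end{proposition}

\begin{proof}
By Lemma \ref{rank}, $\tau$ is constant and $u>0$ is globally defined. If $\tau=-1$, then $\kappa<0$. Indeed, otherwise $u$ is concave by (\ref{hess}), hence constant, and $A=0$. Let $Q$ be the simply connected space form of dimension $d+1$ and curvature $\kappa$, Riemannian if $\tau=1$ and anti-de Sitter if $\tau=-1$. Proposition \ref{lift} provides a Killing field $Z$ on $Q$ and a Riemannian submersion from a small open subset of $Q$ to $M$, with fibers tangent to $Z$. Put $f=\langle Z,Z\rangle$, and let $\Omega$ be the component of $\{\tau f>0\}$ containing this subset.

A germ of a local isometry from a connected, simply connected analytic manifold to a complete analytic manifold extends uniquely \cite[VI.6]{kn}. Applied to the orbit spaces of flow boxes, this continues the submersion along all paths in $\Omega$. We obtain a submersion $\pi$ from the universal cover of $\Omega$ to $M$, and $\tau f=u^2\circ\pi$ by analyticity. Since $M$ is complete and $u>0$,
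\begin{equation}\label{nopath}
\text{no path in $\Omega$ of finite horizontal length tends to $\partial\Omega$.}
\end{equation}
If $\tau=1$, this gives $\Omega=Q$.

Suppose $\tau=-1$. Then $Q$ covers a hyperboloid in $\R^{d,2}$, and $Z(x)=Lx$ with $L$ skew. The horizontal part of $\hat\nabla Z$ is $\tau uA$, so $\rnk L\geq4$. The space $\ker L\cap\operatorname{im}L$ is null, so it has dimension at most two and $\rnk L^2\geq2$. Hence $Y=\{x\in Q\mid L^2x=0\}$ has connected complement.

Let $x\in\partial\Omega$. If $df_x\neq0$, a path entering $\Omega$ transversally at $x$ has horizontal speed $O(s^{-1/2})$ at time $s$, contradicting (\ref{nopath}). So $f(x)=0$ and $df_x=0$, which means $x\in Y$. Therefore $\Omega=Q\setminus Y$, and $\langle Lw,Lw\rangle\leq0$ for all timelike $w$. If $Y$ had a point $x$, applying this to $x+\varepsilon w$ would give the same inequality for all $w$. That forces $\rnk L\leq2$. So again $\Omega=Q$.

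Geodesics of $M$ lift to horizontal geodesics of $Q$ for all time. Lifting radial geodesics trivializes $\pi:Q\to M$ over normal balls, equivariantly for the flow. As $M$ is simply connected, the fibers are connected, so they are the orbits. If $Q$ is a sphere, all orbits are circles of the same period, and $Z$ is a multiple of a Hopf field.
\end{proof}

We use the following theorem of Maltz \cite{ma} here and in the next section. On a complete manifold, and for constant $\kappa$, the nullity spaces of $R-\kappa R_1$ integrate to a foliation with complete totally geodesic leaves on the open set where their dimension is least. The positive case of the next lemma is standard; compare \cite{gg}. The volume argument is modeled on \cite{fz}.

\begin{lemma}\label{conull}
Let $M$ be complete with conullity at most two. If $\kappa>0$, or if $\kappa<0$ and $M$ has finite volume, then $A=0$.
\end{lemma}

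\begin{proof}
Suppose not, and work on the set $A\neq0$. There $N=\ker A$ has dimension $d-2\geq2$. For $S\in N$, define the splitting tensor on $N^\perp$ by $C_SX=-\pi^{N^\perp}\nabla_XS$. Along a unit speed geodesic with velocity $T\in N$, and for parallel $S\in N$, it satisfies the Riccati equation
$$C_S'=C_SC_T+\kappa\langle S,T\rangle\Id.$$
If $\kappa>0$, choose $T$ so that the $2\times2$ matrix $C_T$ is symmetric. Its eigenvalues are real and blow up in finite time, contradicting completeness of the leaves.

Let $\kappa=-1$. Then $P(t)=\cosh t\,\Id-\sinh t\,C_T(0)$ is invertible for all $t$, and $C_T=-P'P^{-1}$. The geodesic flow on the unit sphere bundle of $N$ has divergence $-\tr C_T$. Its Jacobian is therefore $\det P(t)=c_+e^{2t}+c_0+c_-e^{-2t}$, with $c_\pm\geq0$. Finite volume forces $c_\pm=0$ everywhere. So the flow preserves volume, and $C_T$ has eigenvalues $\pm1$ for every unit $T$. For a unit $S\perp T$, the norm of $C_S(t)=C_S(0)P(t)^{-1}$ then tends to infinity. This contradicts Poincar\'e recurrence.
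\end{proof}

\noindent\textit{Proof of Theorem \ref{B}.} Combine Propositions \ref{schur} and \ref{quot} with Lemma \ref{conull}.\qed
\vskip 5pt

\noindent\textit{Proof of Theorem \ref{C}.} By Theorem \ref{B} and Lemmas \ref{rank} and \ref{conull}, we may assume that $\kappa\leq0$ and $\rnk A\geq4$ everywhere. The form $b$ is defined on $M$. Along a horizontal lift of a unit speed geodesic $\gamma$, the field $Z$ is a normal Jacobi field. Hence $u^2$ is a polynomial in $t$ if $\kappa=0$, and a linear combination of $1$ and $e^{\pm2t\sqrt{-\kappa}}$ if $\kappa<0$. So $b(\dot\gamma)=-u'/u$ converges to an element of $\{0,\pm\sqrt{-\kappa}\}$ as $t\to\infty$. By recurrence and continuity, $b$ takes only these values on unit vectors. Thus $b=0$.

Lemma \ref{system} now gives $\nabla A=0$ and $\tau A^2=-\kappa\Id$. Therefore $\kappa\neq0$, and locally $R=\kappa(R_1+R_J)$ for a parallel complex structure $J$.\qed

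\section{K\"ahler manifolds of conullity two.}\label{splitting}

This section treats the K\"ahler case with $\kappa=0$. Let $N_p=\{v\in T_pM\mid R(v,\cdot)=0\}$.

\begin{theorem}\label{split}
Let $M$ be a complete, simply connected K\"ahler manifold of complex dimension $n\geq2$ with $\dim_\C N_p\geq n-1$ for all $p$. Then $M$ is holomorphically isometric to a product $\Sigma\times\C^{n-1}$.
\end{theorem}

We may assume that the set $\mathcal O$ of nonflat points is nonempty. The task is to compare nullity spaces across the flat set, whose boundary has no a priori regularity.

\begin{definition}
A complex hyperplane $H\subset T_pM$ is a \textit{sheet} if its parallel translates along all geodesics $\exp_p(tv)$, $v\in H$, lie in the nullity spaces. Let $\Lambda$ be the closure of $\{N_p\mid p\in\mathcal O\}$ in the bundle of complex hyperplanes.
\end{definition}

Sheets form a closed set. By Maltz's theorem, $\Lambda$ consists of sheets, and the translate of $H\in\Lambda$ along a geodesic tangent to $H$ is in $\Lambda$.

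\begin{lemma}\label{sheet}
Let $H\subset T_pM$ be a complex hyperplane, and let $E=H$ or $E=T_pM$. Suppose that the translates of $H$ along the geodesics $\exp_p(tw)$, $w\in E$, lie in the nullity spaces. Then these translates are sheets. They are the tangent spaces of the maps $H\ni v\mapsto\exp_p(w+v)$, which are totally geodesic isometric immersions.
\end{lemma}

\begin{proof}
Translate $v\in H$ radially to a section $V$ of $\exp_p^*TM$ over $E$. Curvature annihilates $V$. In a variation through radial lines we thus have $\nabla_t\nabla_sV=0$, with $\nabla_sV=0$ at the origin. So $V$ is parallel on $E$. Since $tV$ is a Jacobi field along each radial geodesic, $d\exp_p(v)=V$ at every point of $E$. Hence $s\mapsto\exp_p(w+sv)$ is a geodesic along which the translates of $H$ are parallel and lie in the nullity spaces.
\end{proof}

\begin{lemma}\label{cross}
If $H$ is a sheet and $H'\in\Lambda$, then the immersions $\exp|_H$ and $\exp|_{H'}$ are tangent wherever they meet.
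\end{lemma}

\begin{proof}
Distinct complex hyperplanes are transverse, so a nontangential intersection survives when $H'$ is replaced by a nearby $N_q$ with $q\in\mathcal O$. The new intersection point lies in $\mathcal O$, where there is only one sheet.
\end{proof}

A \textit{configuration} consists of a geodesic $\gamma:[0,1]\to M$, a sheet $H$ at $\gamma(0)$, and an element $H'\in\Lambda$ at $\gamma(1)$. Identify tangent spaces along $\gamma$ by parallel translation. Let $\ell$ be the length of $\gamma$, and let $\delta=\|\pi^H-\pi^{H'}\|$ in the operator norm. This is the sine of the angle between the complex normal lines. By Lemma \ref{cross}, $\delta>0$ implies $\ell>0$.

\begin{lemma}\label{compact}
Let $K\subset M$ be compact and $c>0$. The configurations with $\gamma(0)\in K$, $\delta>0$ and $\ell\leq c\delta$ form a compact set.
\end{lemma}

\begin{proof}
It suffices to bound $\delta$ from below. Write $\delta=\sin s$ with $0<s\leq\pi/2$, and $\dot\gamma(0)=sa$, so that $|a|\leq c$. Choose a unitary frame $e$ such that $e_1,\dots,e_{n-1}$ span $H$, and $H'$ consists of the vectors
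$$z_1(\cos s\,e_1+\sin s\,e_n)+z_2e_2+\dots+z_{n-1}e_{n-1},\qquad z\in\C^{n-1}.$$
Translate this vector along $\exp(tsa)$, $0\leq t\leq1$, and exponentiate it. The resulting point $f_s(z)$ is defined for all $(e,a,s,z)$ and depends smoothly on them. For a configuration, $f_0$ and $f_s$ parametrize $\exp|_H$ and $\exp|_{H'}$.

Suppose $s\to0$ along a sequence of configurations. We may assume that $(e,a)$ converges. For the limit, Jacobi fields along $t\mapsto f_0(tz)$ are affine in a parallel frame. So $\partial_sf_s(z)|_{s=0}=a+z_1e_n$, with normal component $a_n+z_1$. Let $z^0$ be a zero of this function. Choose smooth $\C$-valued defining functions $\psi_e$ for the image under $f_0$ of a neighborhood of $z^0$. We take them to depend smoothly on $e$, with differential equal to the normal component for the limit frame.

The function $s^{-1}\psi_e(f_s(z))$ extends smoothly to $s=0$, and equals $a_n+z_1$ in the limit. By the implicit function theorem, far along the sequence it has a zero near $z^0$ with nonzero differential. This contradicts Lemma \ref{cross}.
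\end{proof}

The next proof is a penalized minimization in the spirit of Ekeland's variational principle.

\begin{proposition}\label{parallel}
Every configuration has $\delta=0$.
\end{proposition}

\begin{proof}
Suppose not. Fix $o\in M$, and on configurations with $\delta>0$ define
$$\Psi=\frac{\ell}{\delta}+\frac12\max_t\operatorname{dist}(o,\gamma(t)).$$
Its sublevel sets are compact by Lemma \ref{compact}. Choose a minimizer of $\Psi$ of least length.

Suppose an interior point $q$ of $\gamma$ lies in $\mathcal O$. Inserting $N_q$ gives two shorter configurations with $\ell_1+\ell_2=\ell$ and $\delta_1+\delta_2\geq\delta$. One has $\delta_i/\ell_i\geq\delta/\ell$ and is also a minimizer, a contradiction. Therefore $R=0$ along $\gamma$.

Let $T$ be the unit tangent of $\gamma$. Move the endpoints along unit speed geodesics in the directions $\pi^HT$ and $-\pi^{H'}T$, keeping an endpoint fixed if its direction is zero. Carry $H$ and $H'$ along by parallel translation. As $\gamma$ has no conjugate points, this extends to a smooth family of configurations with parameter $s$.

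Since $R=0$ along $\gamma$, parallel translation is unchanged to first order, so $\delta(s)=\delta+O(s^2)$. For the same reason the variation field is affine, so its norm is at most one. The maximum in $\Psi$ thus grows by at most $s+O(s^2)$. Finally, $|\pi^HT|=\|\pi^H-\pi^{(\C T)^\perp}\|$, and likewise for $H'$. The first variation formula and the triangle inequality give
$$\ell'(0)=-|\pi^HT|-|\pi^{H'}T|\leq-\delta.$$
Hence $\Psi(s)\leq\Psi(0)-s/2+O(s^2)$ for $s>0$, a contradiction.
\end{proof}

\noindent\textit{Proof of Theorem \ref{split}.} Translate a sheet along any geodesic. At points of $\mathcal O$ the translate is the nullity space, by Proposition \ref{parallel}. At flat points it lies in the nullity space trivially. By Lemma \ref{sheet} with $E=T_pM$, the translate is again a sheet. So translation along broken geodesics preserves sheets.

A point $p\in\mathcal O$ has only one sheet, so the holonomy group at $p$ preserves $N_p$. The resulting parallel complex distribution lies in the nullity spaces. The de Rham theorem gives the splitting.\qed

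\section{Almost isotropic K\"ahler surfaces.}\label{surfaces}

In this section $d=4$. Given orthogonal holomorphic planes $W_1,W_2$, put $J_i=J\pi^{W_i}$ and consider the tensors
\begin{equation}\label{diag}
R=\kappa R_1+a_1R_{J_1}+a_2R_{J_2}+m(R_J-R_{J_1}-R_{J_2}).
\end{equation}
The plane $W_i$ has curvature $K_i=\kappa+3a_i$. The tensor is K\"ahler if $m=\kappa$. Since $R_A$ is quadratic in $A$, it is almost isotropic if $a_1a_2=m^2$. By Theorem \ref{alg}, the K\"ahler almost isotropic tensors with $\kappa\neq0$ are exactly those with
\begin{equation}\label{ratio}
m=\kappa,\qquad K_1=\kappa(1+3/t),\qquad K_2=\kappa(1+3t),
\end{equation}
where $t=\mu_2/\mu_1$. Their scalar curvature is $6\kappa(1+t)^2/t$, and they are Ricci flat when $t=-1$.

A Hermitian endomorphism field $S$ with complex trace $\sigma$ is \textit{Hamiltonian} if $\nabla_kS_{i\bar\jmath}=e_i(\sigma)\delta_{kj}$ in unitary frames $e_1,e_2$ of $T^{1,0}M$. Let $\eta,\xi$ be its eigenvalues, on planes $W_1,W_2$, and put $\Delta=\xi-\eta$. We use the following results of Apostolov, Calderbank and Gauduchon.

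\begin{theorem}[\cite{acg1,acg2}]\label{acg}
Let $S$ be Hamiltonian and not parallel. Then $J\nabla\sigma$ and $J\nabla(\xi\eta)$ are Killing fields, $\nabla\eta\in W_1$, and $\nabla\xi\in W_2$. If both eigenvalues are nonconstant, then locally on a dense open set
\begin{equation}\label{ortho}
\g=\Delta\Bigl(\frac{d\xi^2}{F(\xi)}-\frac{d\eta^2}{G(\eta)}\Bigr)+\frac{F(\xi)(dt_1+\eta\,dt_2)^2-G(\eta)(dt_1+\xi\,dt_2)^2}{\Delta}.
\end{equation}
If $\eta$ is constant, then instead
\begin{equation}\label{calabi}
\g=\Delta\,\g_\Sigma+\frac{\Delta}{F(\xi)}d\xi^2+\frac{F(\xi)}{\Delta}\theta^2,
\end{equation}
where $\g_\Sigma$ is a definite metric on a surface, with the sign of $\Delta$, and $d\theta$ is its area form. The case of constant $\xi$ is symmetric. Conversely, these metrics are K\"ahler.
\end{theorem}

In (\ref{calabi}), define the two-jet of $G$ at $\eta$ by $G=G'=0$ and $G''=2K_\Sigma$, where $K_\Sigma$ is the Gauss curvature of $\g_\Sigma$. In both cases
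\begin{equation}\label{grad}
|\nabla\xi|^2=\frac{F}{\Delta},\qquad|\nabla\eta|^2=-\frac{G}{\Delta},\qquad|\nabla\sigma|^2=\Phi:=\frac{F(\xi)-G(\eta)}{\xi-\eta}.
\end{equation}
A direct computation (compare \cite[Sections 2 and 3]{acg1}) shows that the curvature has the form (\ref{diag}) with
\begin{equation}\label{curv}
K_1=-\tfrac12\Phi_{\eta\eta},\qquad K_2=-\tfrac12\Phi_{\xi\xi},\qquad m=\kappa=-\tfrac14\Phi_{\xi\eta}.
\end{equation}
Written out, the first formula is
\begin{equation}\label{taylor}
-\Delta^3K_1=F(\xi)-G(\eta)-G'(\eta)\Delta-\tfrac12G''(\eta)\Delta^2.
\end{equation}

There are two ways to satisfy (\ref{ratio}). First, let $G$ be a polynomial of degree at most two and $F=G+c$ with $c\neq0$. Then $K_1=K_2=-2\kappa=-c/\Delta^3$, so $t=-1$. Two cases are well known, with $a,\alpha>0$. The metric (\ref{calabi}) with $\eta=0$, $K_\Sigma=a$ and $F=a(\xi^2-\alpha^2)$ is Eguchi--Hanson. The metric (\ref{ortho}) with $G=a\eta$ and $F=a(\xi-\alpha)$ is Taub--NUT in parabolic coordinates.

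Second, let
\begin{equation}\label{theta}
\Theta(z)=c_4z^4+c_3z^3+c_2z^2+c_0,\qquad c_3\neq0,
\end{equation}
and put $\eta=x^2$, $\xi=y^2$, $G=\Theta(x)$ and $F=\Theta(y)$. When $x$ is constant, it must be a multiple root and we use (\ref{calabi}). Then (\ref{curv}) gives (\ref{ratio}) with
\begin{equation}\label{kap}
\kappa=\frac{c_3}{8(x+y)^3},\qquad t=\frac xy.
\end{equation}
By Descartes' rule, $\Theta$ has at most three positive roots. Roots are always counted with multiplicity.

\begin{definition}\label{quartic}
A \textit{quartic surface} is the complete, simply connected surface associated by Proposition \ref{exist} to one of the following data. In each case $r_2$ is the largest real root of $\Theta$, $\Theta>0$ on $(r_2,\infty)$, and $y\geq r_2$.
\begin{enumerate}
\item[(a)] The two largest real roots are $0<r_1\leq r_2$, and $r_1\leq x\leq r_2$.
\item[(b)] $x$ is a double root with $0<x<r_2$.
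\item[(c)] $\Theta$ is a positive multiple of $(z+3r)^2(z-5r)(7z-15r)$ with $r>0$, and $x=-3r$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{exist}
Each of these metrics is the local form of a complete, simply connected, almost isotropic K\"ahler surface.
\end{proposition}

\begin{proof}
Since $|\nabla\xi|^2=O(\xi)$, the end $\xi\to\infty$ is at infinite distance.

Suppose $x$ is constant. Take $\Sigma$ complete and simply connected, and put $\varphi=F/\Delta$. In (a), $\varphi=K_\Sigma\Delta+O(\Delta^2)$. If $K_\Sigma>0$, the leading term gives the flat metric on $\C^2$, in which $\Delta$ and $\Delta\theta$ are smooth. So $\g$ extends smoothly over the origin. If $K_\Sigma=0$, the end $\Delta\to0$ is at infinite distance, and we take the orbits dual to $\theta$ to be lines.

In (b) and (c), $\varphi$ has a simple zero at $r_2^2$. The metric closes smoothly along a copy of $\Sigma$ if $\theta$ is a connection form with period $4\pi/\varphi'(r_2^2)$. In (b), $K_\Sigma<0$ and there is no obstruction. In (c), scale so that $r=1$ and $c_4=7$. Then $K_\Sigma=8=\varphi'(25)$, so the period equals the area of $\Sigma$, and we use the Hopf bundle.

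There remains (a) with $r_1<r_2$. Put $\lambda_i=r_i^2$ and $f(\lambda)=\Theta(\sqrt\lambda)/((\lambda-\lambda_1)(\lambda-\lambda_2))$. This function is analytic for $\lambda>0$ and positive for $\lambda>\lambda_1$. Regard $\eta,\xi$ as elliptic coordinates on the positive quadrant, that is, as the eigenvalues of $D=\operatorname{diag}(\lambda_1,\lambda_2)+(\rho_i\rho_j)$. The Euclidean gradient of $\xi$ is an eigenvector of $D$ with squared length $4(\xi-\lambda_1)(\xi-\lambda_2)/\Delta$, and similarly for $\eta$. The $\rho_i^2$ are affine functions of the momenta $\xi+\eta$ and $\xi\eta$. After a linear change of $t_1,t_2$, the metric is therefore
$$\g=\sum_{i,j}\Bigl(4\,(f(D)^{-1})_{ij}\,d\rho_i\,d\rho_j+f(D)_{ij}\,\rho_i\rho_j\,dt_i\,dt_j\Bigr).$$
The $j$th diagonal entry of $f(D)^{\pm1}$ is analytic in $\rho_1^2,\rho_2^2$ and equals $f(\lambda_j)^{\pm1}$ at $\rho_j=0$. The off-diagonal entries are $\rho_1\rho_2$ times analytic functions of $\rho_1^2,\rho_2^2$. So if $f(\lambda_1)>0$, the metric is smooth on $\R^4$ in the coordinates $\rho_j\exp(\sqrt{-1}f(\lambda_j)t_j/2)$. If $f(\lambda_1)=0$, make this substitution only for $j=2$, and keep $\rho_1>0$ and $t_1\in\R$. The end $\rho_1\to0$ is then at infinite distance, because $|\nabla\eta|=O(\eta-\lambda_1)$.
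\end{proof}

We now show that these local forms are the only ones.

\begin{proposition}\label{ham}
Let $M$ be a complete, simply connected, almost isotropic K\"ahler surface with $\kappa\not\equiv0$. Then $\kappa$ is nowhere zero. With $h=|\kappa|^{-1/3}$, one of the following holds.
\begin{enumerate}
\item $t\neq-1$ everywhere, and $S=x^2\pi^{W_1}+y^2\pi^{W_2}$ is Hamiltonian, where $x=ht/(1+t)$ and $y=h/(1+t)$.
\item $t\equiv-1$, and for some parallel complex structure there is a Hamiltonian $S=\eta\pi^{W_1}+\xi\pi^{W_2}$ with $\Delta=h$.
\end{enumerate}
Moreover, $\g$ and $S$ are real analytic.
\end{proposition}

\begin{proof}
Work first where $\kappa\neq0$ and $t\neq1$, in a unitary frame adapted to $W_1,W_2$. Define a complex one-form $\beta$ by $\nabla e_1\equiv\beta e_2$ modulo $e_1$. Up to symmetries, the nonzero curvature components are $R_{i\bar\imath i\bar\imath}=K_i$ and $R_{1\bar12\bar2}=2\kappa$. The corresponding components of $\nabla R$ are $dK_i$ and $2d\kappa$, and
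$$\nabla R_{1\bar21\bar1}=(K_1-4\kappa)\beta,\qquad\nabla R_{1\bar22\bar2}=-(K_2-4\kappa)\beta,\qquad\nabla R_{1\bar21\bar2}=0.$$
The Bianchi identity $\nabla_1R_{2\bar\jmath k\bar l}=\nabla_2R_{1\bar\jmath k\bar l}$ gives
$$\beta(e_1)=0,\qquad2e_1(\kappa)=(K_1-4\kappa)\beta(e_2),\qquad e_1(K_2)=-(K_2-4\kappa)\beta(e_2).$$
Substituting (\ref{ratio}),
\begin{equation}\label{ht}
e_1(\log h)=\frac{t-1}{2t}\beta(e_2),\qquad e_1(t)=\frac{t^2-1}{2t}\beta(e_2).
\end{equation}
The same equations hold with the indices exchanged, $t$ replaced by $1/t$, and $\beta$ by $-\bar\beta$. For $S=\eta\pi^{W_1}+\xi\pi^{W_2}$ we have $\nabla S_{1\bar1}=d\eta$, $\nabla S_{2\bar2}=d\xi$ and $\nabla S_{1\bar2}=-\Delta\beta$. Hence $S$ is Hamiltonian provided that
\begin{equation}\label{test}
e_1(\xi)=0,\qquad e_1(\eta)=-\Delta\,\beta(e_2),
\end{equation}
and the exchanged equations hold.

Let $U=\{\kappa\Scal\neq0\}$, and define $S$ on $U$ as in (1). It is the square of $X=h(\Id+JA/(\mu_1+\mu_2))$, so it is smooth. Where $t\neq1$, (\ref{ht}) gives (\ref{test}). On the interior of $\{t=1\}$ the metric is Einstein, so $\kappa$ is locally constant and $S$ is parallel. By continuity $S$ is Hamiltonian on $U$.

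The Killing field $Z=J\nabla\sigma$ satisfies $\nabla_v\nabla Z=R(v,Z)$. So along a geodesic, $(S,Z,\nabla Z)$ solves a linear system whose coefficients are determined by $R$. Hence $S$ is bounded on any geodesic of finite length in $U$. On such a geodesic, $|\kappa|=(x+y)^{-3}$ and $|\Scal|=6/(|xy|(x+y))$ stay away from zero. Therefore $U=M$ or $U=\emptyset$.

Suppose $U=\emptyset$, and pass to the universal cover of a component of $\{\kappa\neq0\}$. There $t=-1$ and the metric is hyperk\"ahler. The anti-self-dual Weyl tensor has a repeated eigenvalue and norm proportional to $|\kappa|$. Its simple eigenform is $I=J_2-J_1$, a multiple of $A$. Derdzi\'nski \cite{de} proved that on an Einstein four-manifold with such a Weyl tensor $W^-$, the field $I\nabla|W^-|^{-1/3}$ is Killing. Thus $Z=I\nabla h$ is Killing.

Since $R(v,Z)$ is anti-self-dual, the self-dual part of $\nabla Z$ is parallel. Choose the parallel complex structure $J$ so that this part is a multiple of $J$, and redefine $W_1,W_2$ by $I=J_2-J_1$. Then $Z$ preserves $J$, so $Z=J\nabla\sigma$ for some function $\sigma$. Put $\xi=(\sigma+h)/2$ and $\eta=(\sigma-h)/2$. Again (\ref{ht}) gives (\ref{test}). As before, $h=\Delta$ is bounded on geodesics of finite length, so $\kappa$ is nowhere zero. This is (2).

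In both cases $R$ is locally an analytic function of $S$. In (1) this holds because $R$ is a rational function of $X$, and squaring is a local analytic diffeomorphism at $X$, as $xy(x+y)\neq0$. So in parallel frames along radial geodesics, $(S,Z,\nabla Z)$ solves an analytic system. Together with the Jacobi equation, this shows that $S$ and $\g$ are analytic in normal coordinates.
\end{proof}

\begin{lemma}\label{form}
In case (1), either $M$ has constant holomorphic curvature, or $G=\Theta(x)$ and $F=\Theta(y)$ on some open set, for a polynomial (\ref{theta}). In case (2), on some open set $G$ is a polynomial of degree at most two and $F=G\pm2$. With these functions, (\ref{grad}) holds wherever $\Delta\neq0$.
\end{lemma}

\begin{proof}
If $S$ is parallel and $\Delta\neq0$, then $W_1$ is parallel and $\kappa=0$. So a parallel $S$ has $t=1$, which gives constant holomorphic curvature. Otherwise Theorem \ref{acg} applies, and by symmetry we may assume that $\xi$ is nonconstant. In case (2), the left side of (\ref{taylor}) is $\pm2$. This gives the claim locally, and (\ref{grad}) extends by analyticity.

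In case (1), let $c_3=8\kappa/|\kappa|$. By (\ref{kap}), the pair $(c_3y^3,c_3x^3)$ satisfies (\ref{taylor}) with the same left side as $(F,G)$. Subtracting, $F-c_3y^3$ is a polynomial in $\xi$ of degree at most two, with the same two-jet at $\eta$ as $G-c_3x^3$. This defines $\Theta$. For each $\lambda\in\R$ we then have, on an open set,
$$\bigl|\nabla\bigl((\lambda-\xi)(\lambda-\eta)\bigr)\bigr|^2=\frac{(\lambda-x^2)^2\Theta(y)-(\lambda-y^2)^2\Theta(x)}{y^2-x^2}.$$
The right side is a symmetric polynomial in $x,y$ divided by $x+y$. Both sides are thus analytic on $M$ and agree everywhere. At a given point, take $\lambda=\eta$ and $\lambda=\xi$ to obtain (\ref{grad}).
\end{proof}

\begin{remark}\label{cp2}
The Fubini--Study metric deforms through almost isotropic metrics. For small $a$ and $0\leq\xi\leq1$, put
$$k=\frac{1-a\xi}{1+a\xi},\qquad w=\sqrt{9+(3+4a)(1-k^2)},$$
and solve $\xi v'=4v/(w+k)$ with $v(1)=1/2$. Take (\ref{calabi}) with $\eta=0$, $K_\Sigma=2$ and $F/\Delta=2\xi-4\xi v$. Since $w+k=4$ at both ends, $F/\Delta$ vanishes there with slopes $\pm2$. So $\g$ is a smooth metric on $\C\mathbf P^2$. The curvature of $(1+a\xi)^{-2}\g$ has the form (\ref{diag}), and the conformal change formula gives
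$$\frac{3a_1}{m}=\frac{4v}{\xi v'}-k=w,\qquad\frac{3a_2}{m}=2+k+\frac{2\xi v''}{v'}=\frac9w.$$
This metric is therefore almost isotropic. For small $a\neq0$ it has $\kappa>0$ and is not Einstein. By Theorem \ref{B}, $\kappa$ is not constant.
\end{remark}

\section{Proof of Theorem \ref{A}.}\label{end}

It remains to decide which local forms occur on complete surfaces. Let $M$ be as in Proposition \ref{ham}, without constant holomorphic curvature. Order the eigenvalues so that $\eta\leq\xi$. In case (1), this gives $0<|x|\leq y$ and $x+y>0$.

Fix a point $o$ with $\Delta>0$ in the open set of Lemma \ref{form}. Let $I_x$ be the component of $\{\Theta<0\}$ containing $x(o)$, and $I_y$ the component of $\{\Theta>0\}$ containing $y(o)$. If $x$ or $y$ is constant, its interval is instead that single point, which is a multiple root. Denote the endpoints by $x_\pm$ and $y_\pm$. In case (2), define $\eta_\pm$ and $\xi_\pm$ in the same way from $G$ and $F$.

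\begin{lemma}\label{range}
In case (1), every value in $I_x\times I_y$ is attained. So is every value on an open edge of this rectangle that lies at a simple root. Moreover, $x_-$ and $x_+$ have the same sign, and $0<|x_\pm|\leq y_-$. In case (2) the corresponding values are attained, and $\eta_+<\xi_-$.
\end{lemma}

\begin{proof}
Lift a path in $I_x\times I_y$ from $o$, tangent to the span of $\nabla x$ and $\nabla y$. By (\ref{grad}), the length element is
$$ds^2=4(y^2-x^2)\Bigl(\frac{x^2dx^2}{|\Theta(x)|}+\frac{y^2dy^2}{\Theta(y)}\Bigr),$$
where a constant variable is omitted. By completeness, the lift continues as long as $0<|x|<y$, and it converges at the first time this fails. No point of $M$ has $x=0$ or $x=-y$, and $x=y$ is impossible since $I_x$ and $I_y$ are disjoint. So every path lifts.

An edge at a simple root is at finite distance, so it is attained. An edge at $x=0$ would also be at finite distance, since $0$ has multiplicity at most three. Hence $x_\pm\neq0$. Case (2) is the same, using that $\Delta>0$ on $M$ and that $F$ and $G$ have no common root.
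\end{proof}

If one variable is constant, we also call the whole rectangle an edge.

\begin{lemma}\label{slopes}
Suppose a bounded open edge with $\Delta>0$ is attained. Let $\varphi$ be the restriction of $\Phi$ to it, as a function of the varying eigenvalue. If $\varphi$ has simple zeros at both ends, then $|\varphi'|$ has the same value at both ends.
\end{lemma}

\begin{proof}
Over the edge, the gradient of the fixed eigenvalue vanishes. By (\ref{grad}), a gradient line $\gamma$ of $\sigma$ traverses the edge. It has finite length and joins two zeros of $Z=J\nabla\sigma$. Along it,
$$\nabla_{\nabla\sigma}\nabla\sigma=\tfrac12\nabla\Phi=\tfrac12\varphi'\,\nabla\sigma.$$
So $\gamma$ is a geodesic, and at each end the flow of $Z$ rotates its tangent with angular speed $|\varphi'|/2$. The period of $\gamma$ under this flow is therefore $4\pi/|\varphi'|$, computed at either end.
\end{proof}

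\begin{proposition}\label{one}
In case (1), $\Theta$ and the ranges of $x,y$ are as in Definition \ref{quartic}.
\end{proposition}

\begin{proof}
\textit{Suppose $x>0$ and $y_+=\infty$.} Recall that $\Theta$ has at most three positive roots. If $x_+=y_-$, then either $x$ is constant, or $\Theta$ changes sign at $x_+$ and this root is simple. This is (a). If $x_+<y_-$, the positive roots are exactly $x_-,x_+,y_-$, and $\Theta<0$ on $(x_+,y_-)$. If $x_-<x_+$, then $\Theta$ would be negative on both sides of the simple root $x_+$. So $x_-=x_+$, which is (b).

\textit{Suppose $x>0$ and $y_+<\infty$.} Counting roots gives $x_+=y_-$. The positive roots are then $r_1=x_-$, $r_2=x_+$ and $r_3=y_+$, and they are not all equal. As $\Theta$ has no linear term, it is a multiple of $(z-r_1)(z-r_2)(z-r_3)(z+\rho)$, where $1/\rho=\sum1/r_i$. If $r_2<r_3$, use the edge $x=r_1$. Otherwise use the edge $y=r_3$. Call the fixed root $r$. At an end $z$ of the edge, $|\varphi'|$ is a fixed multiple of $(z+\rho)/(z(z+r))$. This is strictly decreasing for $z>0$, contradicting Lemma \ref{slopes}.

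\textit{Suppose $x<0$.} Write $x_-=-p$, $x_+=-q$ and $y_-=r$, so that $0<q\leq p\leq r$. Then
$$\Theta=c_4(z+p)(z+q)(z-r)(z-\rho),\qquad\frac1\rho+\frac1r=\frac1p+\frac1q.$$
If $r=p$, then $\rho=q$ and $c_3=0$. Hence $0<\rho<q\leq p<r$. It follows that $c_4>0$, that $-p\leq x\leq-q$ on $M$, and that $\rho+r>p+q$. So $c_3<0$ and $\kappa<0$.

By Lemma \ref{range}, some point has $y=r$. At such a point $\nabla\xi=0$, and $\Hess\xi$ annihilates $W_1$ because $d\xi$ vanishes on $W_1$ nearby. The nonzero Killing field $J\nabla((r^2-\xi)(r^2-\eta))$ therefore vanishes there, and its derivative has kernel $W_1$. So this point lies on a complete totally geodesic complex curve $\Gamma\subset\{y=r\}$ tangent to $W_1$.

The curvature $K_1=|\kappa|(3r/|x|-1)$ of $\Gamma$ has a positive lower bound. Thus $\Gamma$ is a sphere and $\int_\Gamma K_1=4\pi$. Its normal bundle has curvature $2\kappa$, and $0<2|\kappa|<K_1$. Integrality of the normal Euler number forces $\int_\Gamma2|\kappa|=2\pi$. Hence
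\begin{equation}\label{euler}
\int_\Gamma|\kappa|\Bigl(\frac{3r}{|x|}-5\Bigr)=0.
\end{equation}
If $p>q$, Lemma \ref{slopes} on the edge $y=r$ gives
$$\frac{p+\rho}{p(r-p)}=\frac{q+\rho}{q(r-q)},$$
which simplifies to $r(r-2p)=q(2r-p)$. Then $r>2p$, contradicting (\ref{euler}). So $p=q$, and (\ref{euler}) gives $3r=5p$. This is (c).
\end{proof}

\begin{proposition}\label{two}
In case (2), the metric near $o$ is Eguchi--Hanson or Taub--NUT.
\end{proposition}

\begin{proof}
Replacing $S$ by $-S$ if necessary, assume that the common quadratic coefficient $a$ of $F$ and $G$ is nonnegative. By Lemma \ref{range}, $\eta_+<\xi_-$ are roots of $G$ and $F$. If $a=0$, then $G$ and $F$ are linear with the same positive slope. After adding a constant to $S$, this is the Taub--NUT metric.

If $a>0$, add a constant to $S$ so that $G=a(\eta^2-\beta^2)$ and $F=a(\xi^2-\alpha^2)$, where $\eta_\pm=\pm\beta$ and $\xi_-=\alpha>\beta\geq0$. If $\beta>0$, the slopes on the edge $\xi=\alpha$ have absolute values $2a\beta/(\alpha\mp\beta)$, contradicting Lemma \ref{slopes}. So $\beta=0$, which is the Eguchi--Hanson metric.
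\end{proof}

\noindent\textit{Proof of Theorem \ref{A}.} The listed spaces are almost isotropic by Theorem \ref{alg} and Section \ref{surfaces}. Conversely, let $M$ be almost isotropic. If $\kappa\equiv0$, Theorems \ref{alg} and \ref{split} give the product $\Sigma\times\C^{n-1}$. Assume $\kappa\not\equiv0$.

If $n\geq3$, then $\kappa$ is constant by Proposition \ref{schur}, and $M$ has constant holomorphic curvature $4\kappa$ by Theorem \ref{alg}. So $M$ is $\C\mathbf P^n$ or $\C\mathbf H^n$.

If $n=2$ and the holomorphic curvature is not constant, Propositions \ref{one} and \ref{two} show that an open subset of $M$ is isometric to an open subset of a space in (3) or (4). Both manifolds are complete and simply connected, and both are analytic by Proposition \ref{ham}. The local isometry therefore extends to a global one.\qed

\end{document}
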